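\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{An inverse-Ackermann bound for vertical decompositions of triangles in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\VD{\mathrm{VD}}
\newcommand\E{\mathbb{E}}
\newcommand\Lad{\mathrm{Lad}}
\newcommand\Exc{\mathrm{Exc}}
\newcommand\spl{\mathrm{sp}}
\newcommand\ch{\mathrm{ch}}
\newcommand\eps{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
We study the number of prisms in the vertical decomposition of an
arrangement of $n$ triangles in $\mathbb R^3$ with $K$ vertices.

We prove that this number is at most
$O(K)+n^2\cdot 2^{O(\alpha(n)^q)}$, where $q$ is an absolute constant
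and $\alpha(n)$ is the inverse Ackermann function. The previous bound,
by Tagansky (1996), was $O(K+n^2\alpha(n)\log n)$. Thus, the logarithm
is not needed. Some inverse-Ackermann factor is, since there can be
$\Omega(n^2\alpha(n)^2)$ prisms when $K=0$.

The proof follows the region in which two triangles see each other
vertically, as the other triangles are inserted in random order. The
region can split at any of $\log n$ scales, which is where the
logarithm came from. We show that it rarely splits at many scales
along one line of descent.
\end{abstract}

\section{Introduction}

Given a set $T$ of $n$ triangles in $\mathbb R^3$, denote by $K=K(T)$
the number of \emph{vertices} of $T$, meaning points common to three
triangles. We assume throughout that $T$ is in general position (the
coordinates of the corners are algebraically independent) and lies
inside a generic axis-parallel box $U$. The arrangement of $T$ has
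complexity $O(n^2+K)$, but a single cell of it can be very complicated.

The \emph{vertical decomposition} $\VD(T)$ cuts the cells into simple
pieces, in two steps. First, from every point on an edge of a triangle
or on the intersection segment of two triangles, we extend vertical
segments up and down until they hit another triangle or $\partial U$.
Every resulting cell has a single floor and a single ceiling. Second,
we project each such cell to the $xy$-plane, cut the projection into
trapezoids by segments parallel to the $y$-axis through its corners,
and lift the trapezoids back. The pieces obtained are called
\emph{prisms}. A prism is an open convex polytope with a floor, a
ceiling, and at most four vertical \emph{walls}.

Vertical decompositions are a basic tool for divide and conquer in
arrangements~\cite{CEGS,SA}, and the cost of using them is governed by
their size. In the plane, the size is proportional to the complexity of
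the arrangement. In space there is an overhead, and the problem is to
determine how large it can be.

De Berg, Guibas, and Halperin~\cite{BGH} proved that
$|\VD(T)|=O(K+n^{2+\delta})$ for every $\delta>0$. In 1996
Tagansky~\cite{Tag} improved this to
\begin{equation}\label{eq_tag}
|\VD(T)|=O\bigl(K+n^2\alpha(n)\log n\bigr).
\end{equation}
More recently, Agarwal, Ezra, and Sharir~\cite{AES,AES2} showed that
$n^2+K$ is an upper bound up to subpolynomial factors even for
semi-algebraic sets. For triangles, (\ref{eq_tag}) is to our knowledge
still the best bound, and it has remained open whether its logarithmic
factor is necessary.

\subsection{Our results}

We show that it is not.

\begin{theorem}\label{thm_main}
There is an absolute constant $q$ such that every set $T$ of $n$
triangles in general position in $\mathbb R^3$, with $K$ vertices,
satisfies
\[
|\VD(T)|\le O(K)+n^2\cdot 2^{O(\alpha(n)^q)}.
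\]
\end{theorem}

By the lower bounds of Agarwal, Sharir, and Shor~\cite{ASS} on the
length $\lambda_s(n)$ of Davenport--Schinzel sequences, the bound can
also be written as $O(K+n\lambda_s(n))$ for a fixed $s$. The algorithm
of~\cite{BGH} computes $\VD(T)$ in time
$O\bigl((n^2+|\VD(T)|)\log n\bigr)$, so we get:

\begin{corollary}
$\VD(T)$ can be computed in time
$O\bigl((K+n^2\cdot 2^{O(\alpha(n)^q)})\log n\bigr)$.
\end{corollary}

Every vertex is a corner of a prism, so $|\VD(T)|=\Omega(K)$. The
second term of Theorem~\ref{thm_main} cannot be replaced by $O(n^2)$,
because of the following simple product construction, for which we
claim no novelty.

\begin{theorem}\label{thm_lower}
There are sets of $n$ triangles with $K=0$ and
$|\VD(T)|=\Omega(n^2\alpha(n)^2)$.
\end{theorem}

So Theorem~\ref{thm_main} is tight when $K$ is the dominant term, and
in the worst case it is off by a factor that depends only on
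$\alpha(n)$. We do not determine this factor exactly, and the constant
$q$ given by our proof is very large.

Several ingredients of the proof come from earlier work. The analysis
of a single scale follows the approach of Tagansky~\cite{Tag} and uses
the sampling technique of Clarkson and Shor~\cite{CS}. Our forbidden
configuration is a geometric analogue of the formations of
Klazar~\cite{Kla}. Cutting the occurrences of a symbol into clusters of
equal size, and then counting clusters, is a device used by
Nivasch~\cite{Niv}. We count the clusters by stabbing interval chains,
a problem introduced by Alon et al.~\cite{AKNSS}. We need a weighted
version of it, which we prove with Ackermann partitions like those of
Tarjan~\cite{Tar}. The main new steps are the geometric lemmas of
Sections~\ref{sec_grids} and~\ref{sec_ladders}.

\subsection{The Ackermann function and its inverse}

We use the conventions of~\cite{Niv}. Let $A_1(x)=2x$ and
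$A_{d+1}(x)=A_d^{(x)}(1)$, where the superscript denotes iteration, and
let
\[
\alpha(n)=\min\{d\ge1\mid A_d(3)\ge n\}.
\]

\subsection{Organization of this paper}

Section~\ref{sec_upper} derives Theorem~\ref{thm_main} from three
lemmas about a random forest. The first lemma is proved in
Section~\ref{sec_splits}, the second in Sections~\ref{sec_grids}
and~\ref{sec_ladders}, and the third in Section~\ref{sec_leaves}.
Section~\ref{sec_lower} gives the lower-bound construction.
Appendix~\ref{app_moments} contains a random-sampling calculation.

\section{Upper bounds for vertical decompositions}\label{sec_upper}

We rely on the following known facts.
\begin{enumerate}
\item[(F1)] The lower envelope of $m$ segments in the plane has
$O(m\alpha(m))$ pieces~\cite{HS}.
\item[(F2)] A single face in an arrangement of $m$ segments has
$O(m\alpha(m))$ edges~\cite{PSS}.
\item[(F3)] For fixed $r$, a bipartite graph with $w$ vertices on each
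side and no $K_{r,r}$ has $O(w^{2-1/r})$ edges~\cite{KST}.
\item[(F4)] For every $s\ge1$, a planar graph on $v$ vertices has a set
of $O(v/\sqrt s)$ vertices whose removal leaves components of at most
$s$ vertices each~\cite{LT}.
\end{enumerate}

\subsection{Crossings and faces}

A \emph{tip} is a corner of a triangle, or a point where an edge of one
triangle meets another triangle. There are $O(n^2)$ tips. A
\emph{crossing} is a vertical segment that joins the intersection
segment of two triangles to that of two other triangles, and meets no
fifth triangle. Let $X(T)$ be the number of crossings.

The size of $\VD(T)$ is proportional to the number of corners of the
cells obtained in the first step. Such a corner comes from a tip, from
a vertex, from a crossing, or from a point of a triangle edge $e$ that
sees another edge or an intersection segment vertically. The last kind
gives a breakpoint of the envelope just above or just below $e$, in the
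vertical plane through $e$. Hence, by (F1),
\begin{equation}\label{eq_VD_X}
|\VD(T)|=O\bigl(n^2\alpha(n)+K+X(T)\bigr).
\end{equation}

Let $G(n)$ be the smallest number that is at least $\alpha(n)$ and
satisfies
\[
X(S)\le G(n)\bigl(|S|^2+K(S)\bigr)
\]
for all sets $S$ of at most $n$ triangles in general position. We will
bound $G(n)$ in terms of $\log G(n)$. Note that
\begin{equation}\label{eq_G9}
G(9n)=O(G(n)).
\end{equation}
Indeed, for $n\ge8$, split a set of at most $9n$ triangles into $72$
nearly equal parts. Any four parts have at most $n$ triangles together,
and every crossing is a crossing of the union of some four parts.

For an ordered \emph{pair} $(a,b)$ of distinct triangles, let $P_{ab}$
be the interior of the set of points of the $xy$-plane whose vertical
line meets both $a$ and $b$, with $a$ above $b$. This is an open convex
polygon. The \emph{post} of $(a,b)$ at $x\in P_{ab}$ is the closed
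vertical segment from $b$ to $a$ over $x$. For $S\subseteq T$ let
\[
V_{ab}(S)=\{x\in P_{ab}\mid \text{the post at $x$ meets no triangle of }
S\setminus\{a,b\}\}.
\]
The components of the open set $V_{ab}(T)$ are the \emph{faces} of
$(a,b)$. Let $F$ be the total number of faces of all pairs.

Call $T$ \emph{grounded} if one of its triangles lies below all the
others and its projection contains theirs. Adding such a triangle does
not change $K$ and does not decrease $X$.

\begin{lemma}\label{lemma_X_F}
If $T$ is grounded then $X(T)\le 2F+2n$.
\end{lemma}

\begin{proof}
Let $a$ be a triangle other than the lowest one. The faces of the pairs
$(a,b)$, $b\in T$, subdivide the projection of $a$. Suppose there are
$F_a$ of them. The subdivision has no vertex of degree one, so by
Euler's formula it has at most $2(F_a+1)$ vertices of degree three or
more. Every crossing whose top lies on $a$ gives its own such vertex.
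Now sum over $a$.
\end{proof}

\subsection{The forest of nodes}

From now on write $\alpha=\alpha(n)$, $G=G(n)$, and $M=n^2+K$. All
implicit constants are absolute.

Choose one point in each face, and call it the \emph{witness} of the
face. We choose the witnesses generically, in the following sense.
Consider the projections of all triangle edges, of all intersection
lines of two triangle planes, and of the walls of all prisms that can
arise in Section~\ref{sec_ladders}. They lie on finitely many lines. No
witness lies on one of these lines, and no segment between two
witnesses passes through a point where two of the lines cross.

Give each triangle an independent uniform \emph{time} in $[0,1]$. Let
$R(p)$ be the set of triangles with time at most $p$. For
$0\le i\le h=\lceil\log_2 n\rceil$ put $R_i=R(2^{-i})$. Thus,
$T=R_0\supseteq R_1\supseteq\cdots\supseteq R_h$. A pair $(a,b)$ is
\emph{active} if $a,b\notin R_1$.

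\begin{definition}
An \emph{$i$-node}, or node at \emph{level} $i$, is an active pair
$(a,b)$ together with a component of $V_{ab}(R_i)$ that contains a
witness of $(a,b)$. For $i<h$, its \emph{parent} is the $(i+1)$-node of
the same pair that contains it. We denote by $N_i$ the number of
$i$-nodes.
\end{definition}

The nodes form a forest whose leaves are exactly the $0$-nodes. Each
pair is active with probability $1/4$. Also, $V_{ab}(R_h)$ is a convex
polygon minus at most $|R_h|$ convex polygons with $O(1)$ sides each,
so it has $O(1+|R_h|^2)$ components. Therefore,
\begin{equation}\label{eq_ends}
\E N_0=F/4,\qquad \E N_h=O(n^2).
\end{equation}

Our first lemma bounds the growth of the forest at a single level.

\begin{lemma}\label{lemma_splits}
For $0\le i<h$ we have $\E[N_i-N_{i+1}]=O(n^2\alpha+2^{-i}K)$.
\end{lemma}

Summing over all $h$ levels gives (\ref{eq_tag}) again. To do better,
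we have to relate different levels to one another. Let $q\ge3$ be a
constant, to be fixed in Section~\ref{sec_grids}.

\begin{definition}
Let $I=(i_1,\ldots,i_{q-1})$, where $1\le i_1<\cdots<i_{q-1}\le h$. An
\emph{$I$-ladder} consists of nodes
$\nu_1\subseteq\cdots\subseteq\nu_{q-1}$ and witnesses
$y_1,\ldots,y_q$, all of the same pair, such that $\nu_j$ is at level
$i_j$, and
\[
y_j\in\nu_j,\qquad y_{j+1}\notin\nu_j\qquad(1\le j\le q-1).
\]
Let $\Lad(I)$ be the maximum number of $I$-ladders no two of which
share a node. Let $\Exc_i$ be the sum of $\max\{0,d(\nu)-q\}$ over all
$(i+1)$-nodes $\nu$, where $d(\nu)$ is the number of children of $\nu$.
\end{definition}

The second lemma is the heart of the proof. It shows that both
quantities decay exponentially with the lowest level involved.

\begin{lemma}\label{lemma_rare}
There are absolute constants $q\ge3$ and $\eps>0$ such that, for every
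$I$ as above and every $1\le i<h$,
\[
\E\,\Lad(I)=O\bigl(G^qM2^{-\eps i_1}\bigr),\qquad
\E\,\Exc_i=O\bigl(G^qM2^{-\eps i}\bigr).
\]
\end{lemma}

The third lemma is purely combinatorial.

\begin{lemma}\label{lemma_leaves}
Let $L=\binom{\alpha+q-2}{q-2}+1$. There is a family $\mathcal I$ of
tuples $I$, depending only on $n$ and $q$, with at most
$(\alpha i)^{q-2}$ tuples starting with any given $i$, such that for all
$3\le i_0\le h$,
\[
N_{i_0}\le q^L\Bigl(N_h+\sum_{i\ge i_0}\Exc_i
+qL\sum_{I\in\mathcal I,\ i_1\ge i_0}\Lad(I)\Bigr).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Suppose first that $T$ is grounded. Note that $L=\Theta(\alpha^{q-2})$
and that $\sum_{i\ge i_0}i^{q-2}2^{-\eps i}=O(2^{-\eps i_0/2})$. So
(\ref{eq_ends}) and Lemmas~\ref{lemma_rare} and~\ref{lemma_leaves} give
\[
\E N_{i_0}=O\bigl(q^Ln^2+q^LL^2G^qM2^{-\eps i_0/2}\bigr).
\]
Take $i_0=\lceil C(L+\log_2G)\rceil$ for a large constant $C$. Then
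$\E N_{i_0}=O(q^Ln^2+K)$. If this value of $i_0$ exceeds $h$, take
$i_0=h$ instead; the same bound then follows from (\ref{eq_ends}).

We apply Lemma~\ref{lemma_splits} to the levels below $i_0$, and get
$F=4\,\E N_0=O(K+q^Ln^2+i_0n^2\alpha)$. Since $\alpha L=O(q^L)$,
Lemma~\ref{lemma_X_F} yields
\begin{equation}\label{eq_boot}
X(T)=O\bigl(K+n^2(q^L+\alpha\log G)\bigr).
\end{equation}

Any set of at most $n$ triangles can be grounded by adding one
triangle. Hence, (\ref{eq_boot}) and (\ref{eq_G9}) imply
\[
G(n)\le 2^{O(\alpha(n)^{q})}+O\bigl(\alpha(n)\log G(n)\bigr).
\]
Since $G(n)$ is finite, it follows that $G(n)\le2^{O(\alpha(n)^q)}$. We
substitute this back into (\ref{eq_boot}) and apply (\ref{eq_VD_X}).
\end{proof}

\section{Bounding the number of splits at one level}\label{sec_splits}

In this section we prove Lemma~\ref{lemma_splits}.

Let $a,t,b$ be distinct triangles. The \emph{shadow} of $t$ in $P_{ab}$
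is the set of points whose post meets $t$. It is convex, and inside
$P_{ab}$ it is bounded by at most five lines. These are the projections
of the three edges of $t$, of $a\cap t$, and of $b\cap t$.

Given $S\subseteq T$, a \emph{patch} of $(a,t,b)$ is a component of the
intersection of $V_{ab}(S\setminus\{t\})$ with the interior of the
shadow. Over a patch, the triangles $a,t,b$ are vertically consecutive
in $S\cup\{a,t,b\}$. A \emph{door} of a patch is a maximal open segment
of its boundary that lies on one of the five lines and in
$V_{ab}(S\setminus\{t\})$. Let $\spl(a,t,b;S)$ be the sum, over all
patches that have a door, of the number of doors minus one. It depends
only on $S\setminus\{a,t,b\}$.

Suppose that inserting $t$ breaks a component of
$V_{ab}(S\setminus\{t\})$ into several parts. These parts and the
patches inside the component are the vertices of a connected graph,
whose edges are the doors. So inserting $t$ increases the number of
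components that contain a witness by at most $\spl(a,t,b;S)$.

\begin{lemma}\label{lemma_sp}
If $|S|=m$, then the sum of $\spl(a,t,b;S)$ over all distinct
$a,t,b\in S$ is $O(m^2\alpha(m)+K(S))$.
\end{lemma}

\begin{proof}
A patch with $\rho$ reflex corners can be cut into at most $\rho+1$
convex pieces, so it has at most $\rho+1$ doors on any one line. Call a
patch \emph{spanning} if it is convex and has doors on the projections
of both $a\cap t$ and $b\cap t$. The contribution of a patch is then at
most the number of its doors on projected edges of $t$, plus $3\rho$,
plus one if it is spanning. We sum these three terms separately.

Along an edge of $t$, the triangles immediately above and below the
edge change $O(m\alpha(m))$ times, by (F1). So the first terms add up
to $O(m^2\alpha(m))$.

A reflex corner of a patch is a corner of the shadow of a fourth
triangle $u$. Hence, its post contains a tip on $u$, and meets no
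triangle other than $a,t,b,u$. Each tip accounts for $O(1)$ reflex
corners, so the second terms add up to $O(m^2)$.

It remains to count the spanning patches. Fix $t$, and let $H$ be the
plane graph on $t$ formed by $\partial t$ and the segments $t\cap u$,
$u\in S\setminus\{t\}$. Its size is $O(m+K_t)$, where $K_t$ is the
number of vertices of $S$ on $t$. \emph{Mark} every point of $t$ that
lies directly above or below a tip with no triangle in between. Over
all $t$ there are $O(m^2)$ marks. For each spanning patch with middle
triangle $t$, draw on $t$ a generic straight \emph{chord} between its
two doors on $a\cap t$ and $b\cap t$. The chords are pairwise disjoint,
and they meet $H$ only at their endpoints.

We claim that two chords cannot bound, together with portions of two
edges of $H$, a quadrilateral $Z$ whose interior contains no mark and
no part of $H$. Suppose they do. On the side of an edge $t\cap u$ that
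faces $Z$, the triangle $u$ lies either just above or just below $t$.
So both chords belong to the same triple $(a,t,b)$, and $Z$ lies over
the closure of the shadow of $t$.

Let $W$ be the convex wedge between $Z$ and $a$. Its boundary consists
of $Z$, a piece of $a$, two vertical triangles over the chords, and a
vertical \emph{back} over $b\cap t$. No triangle $u\ne a,t,b$ meets $Z$
or the two vertical triangles. Suppose that some such $u$ meets $W$
away from the back. Among the points of all the polygons $u\cap W$,
take those farthest from the plane of the back, and among them the
lowest. One of these points, say $z$, is a corner of its polygon. Then
$z$ is a corner of $u$ or a point of $\partial u\cap a$, so it is a
tip. By its choice, no triangle lies between $z$ and $Z$. This gives a
mark in the interior of $Z$, a contradiction.

The wedge between $Z$ and $b$ is empty for the same reason. But then
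the two chords belong to the same patch. This proves the claim.

Now contract, on each edge of $H$, a subsegment that contains all its
chord endpoints, and regard the marks as additional vertices. By the
claim, the resulting plane multigraph has no empty two-sided face. By
Euler's formula, the number of chords is at most a constant times the
sum of $m+K_t$ and the number of marks on $t$. Summing over $t$ gives
$O(m^2+K(S))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma_splits}]
Insert the triangles of $R_i\setminus R_{i+1}$ in order of time.
Summing over all pairs, active or not, and conditioning on the time $p$
of the inserted triangle, we get
\[
\E[N_i-N_{i+1}]\le\int_{2^{-i-1}}^{2^{-i}}\ \sum_{a,t,b\in T}
\E\,\spl(a,t,b;R(p))\,dp.
\]
The event that $a,t,b\in R(p)$ has probability $p^3$, and it is
independent of $\spl(a,t,b;R(p))$. Moreover, $pn\ge1/2$ in the range of
integration. So by Lemma~\ref{lemma_sp} the integrand is
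$p^{-3}\cdot O(p^2n^2\alpha+p^3K)=O(n^2\alpha/p+K)$, and the lemma
follows.
\end{proof}

\section{A forbidden grid of corridors}\label{sec_grids}

Given two witnesses $y,y'$ of a pair $(a,b)$, the \emph{corridor}
$Q(y,y')$ is the union of the posts of $(a,b)$ over the segment $yy'$.
It is a vertical trapezoid with its top on $a$ and its bottom on $b$.
Its two vertical sides meet no other triangle.

An \emph{obstacle} is either an edge of a triangle, or a closed convex
polygon with at most four sides that is contained in a triangle. An
obstacle \emph{blocks} a corridor of $(a,b)$ if it belongs to a
triangle other than $a$ and $b$, meets the corridor, and is disjoint
from $a\cap b$.

\begin{lemma}\label{lemma_grid}
There is a constant $r$ with the following property. Let $A$ and $B$ be
disjoint sets of $r$ triangles each. For every $(a,b)\in A\times B$ let
$Q_{ab}$ be a corridor of $(a,b)$ that meets no other triangle of
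$A\cup B$. Then no single obstacle blocks all the corridors $Q_{ab}$.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ blocks them all. The corridors are pairwise
disjoint, since they consist of gaps between vertically consecutive
triangles of $A\cup B$, and $A\cap B=\emptyset$.

Let $e$ be a side of $\varphi$, or $\varphi$ itself if it is an edge.
By (F1), we can cut $e$ into $O(r\alpha(r))$ intervals and points, on
each of which the triangles of $A\cup B$ that contain it, lie
immediately above it, and lie immediately below it are fixed. So only
$O(r\alpha(r))$ corridors meet $e$. Hence, for large $r$, the obstacle
is a polygon and at least $r^2/2$ corridors miss its boundary.

The polygon $\varphi$ is not vertical, and it avoids the vertical sides
of these corridors. So it meets each such $Q_{ab}$ in a segment that
runs from $a$ to $b$, which we again call a chord. Let $r_0$ be a large
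constant. By (F3), if $r$ is large enough, there are $A_1\subseteq A$
and $B_1\subseteq B$, with $|A_1|=r_0^3$ and $|B_1|=r_0^7$, such that
all pairs in $A_1\times B_1$ have chords.

In the plane of $\varphi$, color the segments $a\cap\varphi$,
$a\in A_1$, red, and the segments $b\cap\varphi$, $b\in B_1$, blue. No
red segment meets a blue one, because $\varphi$ is disjoint from
$a\cap b$. The red arrangement has at most $r_0^6$ faces, so one of
them contains $r_0$ blue segments. Keep only these. Their arrangement
has at most $r_0^2$ faces, so one of its faces, $g$, contains $r_0$ red
segments. Keep only these, and let $f$ be the face of their arrangement
that contains the remaining blue segments.

The $r_0^2$ remaining chords are pairwise disjoint, and they meet the
segments only at their endpoints. Each chord joins an edge of $f$ to an
edge of $g$, and different chords join different pairs of edges. We
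thus get a simple planar graph with $r_0^2$ edges, whose vertices are
the edges of $f$ and $g$. By (F2) it has only $O(r_0\alpha(r_0))$
vertices, which is impossible for large $r_0$.
\end{proof}

Fix $r$ as in Lemma~\ref{lemma_grid}. Given $2r$ triangles, take the
lines through the projections of their edges and of the pairwise
intersections of their planes. These lines cut the plane into at most
$\kappa=\kappa(r)$ open convex cells. We fix
\[
q=\kappa^{r^2}+1.
\]

\begin{lemma}\label{lemma_lists}
Let $W$ be a set of $w$ triangles, each having a \emph{list} of at most
$m$ obstacles. Let $\mathcal P$ be a set of pairs from $W$. Suppose that
every $(a,b)\in\mathcal P$ has witnesses $y_1,\ldots,y_q$ such that,
for all $j<l$, the corridor $Q(y_j,y_l)$ is blocked by an obstacle
$\varphi_{jl}(a,b)$ that appears in the lists of both $a$ and $b$. Then
\[
|\mathcal P|=O\bigl(m^{q^2}w^{2-1/r}\bigr).
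\]
\end{lemma}

\begin{proof}
Color $(a,b)$ by the positions of all the obstacles $\varphi_{jl}(a,b)$
in the list of $a$ and in the list of $b$. There are at most $m^{q^2}$
colors. By (F3), it suffices to show that no color class contains a
product $A\times B$ with $|A|=|B|=r$.

Suppose one does. The sets $A$ and $B$ are disjoint, since the two
triangles of a pair are distinct. On $A\times B$, the obstacle
$\varphi_{jl}(a,b)$ depends only on $a$, and it also depends only on
$b$. So it is one and the same obstacle $\varphi_{jl}$ for all $r^2$
pairs.

Consider the at most $\kappa$ cells defined by $A\cup B$. For each $j$,
record for all $r^2$ pairs the cell that contains their $j$-th witness.
By the choice of $q$, two indices $j<l$ have the same record. Over a
cell, the set of triangles of $A\cup B$ and their vertical order are
fixed. So for every pair, $Q(y_j,y_l)$ meets no other triangle of
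$A\cup B$. Yet $\varphi_{jl}$ blocks all these corridors, contradicting
Lemma~\ref{lemma_grid}.
\end{proof}

\section{Bounding ladders and large degrees}\label{sec_ladders}

We now prove Lemma~\ref{lemma_rare}. Lemma~\ref{lemma_lists} saves a
power of $w$ over the trivial bound $w^2$, provided the lists are
short. We obtain short lists by applying planar separators on each
triangle. Put
\[
\Lambda=G^qM,\qquad \eps=\frac1{r(11q^2+1)}.
\]

\subsection{Nested decompositions}

Let $1\le i_1<\cdots<i_s\le h$ be levels, with $s<q$. Set
$\Xi_{s+1}=\{U\}$. For $j=s,\ldots,1$, obtain $\Xi_j$ by replacing each
$\sigma\in\Xi_{j+1}$ by the vertical decomposition of $R_{i_j}$ clipped
to $\sigma$. The prisms of $\Xi_j$ avoid $R_{i_j}$, and their floors
and ceilings lie on triangles of $R_{i_j}$ or on $\partial U$.

Let $w(\sigma)$ be the number of triangles of $T$ that meet the open
prism $\sigma$. For $\sigma\in\Xi_s$, let $\deg\sigma$ be the number of
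prisms of $\Xi_s$ that share a two-dimensional piece of a wall with
$\sigma$. The following estimate is proved in
Appendix~\ref{app_moments}.

\begin{lemma}\label{lemma_moments}
For $1\le j\le s$ and $p=2^{-i_j}$ we have
\[
\E\sum_{\sigma\in\Xi_j}(1+pw(\sigma))^{10}=O(\Lambda p^2).
\]
For $j=s$ this remains true if each term is multiplied by
$1+\deg\sigma$.
\end{lemma}

Let $a\notin R_1$. The prisms of $\Xi_j$ cut $a$ into convex polygons.
Let $D_j(a)$ be the graph whose vertices are the prisms that meet $a$,
two of them being adjacent if their polygons share a segment on a wall.
This is a plane graph, and
$\sum_a|D_j(a)|\le\sum_{\sigma\in\Xi_j}w(\sigma)$, where $|D_j(a)|$ is
the number of vertices.

For an active pair $(a,b)$ and a prism $\sigma\in\Xi_j$, the
\emph{tile} $\sigma_{ab}$ is the set of points of $P_{ab}$ whose post
lies in $\sigma$. It is an open convex subset of $V_{ab}(R_{i_j})$.
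Therefore, \emph{a pair and a prism determine at most one $i_j$-node}.

For an $i_j$-node $\nu$ of $(a,b)$, let $\Pi(\nu)$ be the set of prisms
whose tiles are nonempty and lie in $\nu$. These tiles cover $\nu$ up
to their boundaries. Join two prisms of $\Pi(\nu)$ if their tiles share
a boundary segment inside $\nu$. We obtain a connected graph $D(\nu)$,
which is a subgraph of both $D_j(a)$ and $D_j(b)$.

The \emph{obstacles of} $\sigma\in\Xi_j$ are its floor and its ceiling
(unless they lie on $\partial U$), together with the edges of triangles
of $R_{i_j}$ that lie in the planes of its walls. By general position,
there are at most six of them.

\begin{lemma}\label{lemma_good}
Fix $j$, and let $1\le\ell\le2^{i_j}$. We can delete vertices from each
graph $D_j(a)$, leaving components of at most $\ell^4$ prisms (the
\emph{districts} of $a$ in $\Xi_j$), and we can declare an expected
number $O(\Lambda/\ell)$ of $i_j$-nodes \emph{bad}, so that every other
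$i_j$-node $\nu$, of a pair $(a,b)$, satisfies:
\begin{enumerate}
\item $\Pi(\nu)$ lies in one district of $a$ and in one district of $b$.
\item If $y\in\nu$ and $y'\notin\nu$ are witnesses of $(a,b)$, then
$Q(y,y')$ is blocked by an obstacle of a prism of $\Pi(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=2^{-i_j}$, and call $\sigma$ \emph{heavy} if $pw(\sigma)>\ell$.
From each $D_j(a)$ delete the heavy prisms, and also
$O(|D_j(a)|/\ell^2)$ prisms chosen by (F4). Declare $\nu$ bad if a
prism of $\Pi(\nu)$ was deleted from $D_j(a)$ or $D_j(b)$, or if
$a\cap b$ meets the floor or the ceiling of a prism of $\Pi(\nu)$.

The heavy prisms account for at most
\[
\sum_{\sigma\text{ heavy}}w(\sigma)^2\le
\frac1{p^2\ell}\sum_\sigma(pw(\sigma))^3
\]
bad nodes. Deleting any other prism from one graph accounts for at most
$2\ell/p$ bad nodes, for a total of
$O\bigl(p^{-2}\ell^{-1}\sum_\sigma pw(\sigma)\bigr)$. Both quantities
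have expectation $O(\Lambda/\ell)$, by Lemma~\ref{lemma_moments}.

A bad node of the last kind yields a vertex $a\cap b\cap t$ with
$t\in R_{i_j}$. Since $a,b\notin R_1$, this vertex lies on no wall, so
it touches at most two prisms. The expected number of such bad nodes is
therefore $O(pK)=O(\Lambda/\ell)$.

Property~1 holds because $D(\nu)$ is connected. For Property~2, walk
from $y$ to $y'$, and let $x$ be the first point outside
$V_{ab}(R_{i_j})$. Just before $x$, the posts lie in a single prism
$\sigma\in\Pi(\nu)$. The post at $x$ lies in the closure of $\sigma$,
and it contains a point $z$ of a triangle $t\in R_{i_j}$.

If $z$ lies on the floor or the ceiling of $\sigma$, then that polygon
blocks the corridor, since $\nu$ is not bad. Otherwise, $z$ lies on a
wall, strictly between the floor and the ceiling. Since $t$ does not
enter $\sigma$, the point $z$ is on an edge $e$ of $t$. The projections
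of $e$ and of the wall both contain $x$, so they are collinear by the
genericity of the witnesses. Thus, $e$ is an obstacle of $\sigma$. It
is disjoint from $a\cap b$ by general position, so it blocks the
corridor.
\end{proof}

We will also use the following consequence of
Lemma~\ref{lemma_moments}. If $p=2^{-i_1}$ and $\ell=2^{\eps i_1}$,
then $p^{1/r}=\ell^{-11q^2-1}$, and so
\begin{equation}\label{eq_saving}
\ell^{11q^2}\,\E\sum_{\tau\in\Xi_1}w(\tau)^{2-1/r}
=O\bigl(\ell^{11q^2}p^{1/r}\Lambda\bigr)=O(\Lambda/\ell).
\end{equation}

\subsection{Ladders}

\begin{proof}[Proof of the first bound of Lemma~\ref{lemma_rare}]
Build $\Xi_1,\ldots,\Xi_{q-1}$ for the tuple $I$. Apply
Lemma~\ref{lemma_good} for every $j$, always with $\ell=2^{\eps i_1}$.
Take a maximum family of $I$-ladders with no shared nodes, and discard
the ladders that contain a bad node. In expectation we discard
$O(\Lambda/\ell)$ ladders.

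Assign each remaining ladder to the prism $\tau\in\Xi_1$ that contains
the post at $y_1$. Ladders assigned to the same $\tau$ have distinct
pairs, since otherwise they would share $\nu_1$.

Fix $\tau$, and let $\tau_j$ be the prism of $\Xi_j$ that contains it.
For a triangle $a\notin R_1$ that meets $\tau$, let the list of $a$
consist of the obstacles of all prisms in the district of $a$ that
contains $\tau_j$ (if there is one), for $j=1,\ldots,q-1$. The list has
at most $6q\ell^4$ entries.

Consider a ladder of $(a,b)$ assigned to $\tau$, and let $j<l$. We have
$y_j\in\nu_j$ and $y_l\notin\nu_j$, so $Q(y_j,y_l)$ is blocked by an
obstacle of a prism of $\Pi(\nu_j)$. Further, $\tau_j\in\Pi(\nu_j)$,
because $y_1\in\nu_j$. So by Property~1, this obstacle appears in the
lists of both $a$ and $b$.

By Lemma~\ref{lemma_lists}, the number of ladders assigned to $\tau$ is
$O(\ell^{4q^2}w(\tau)^{2-1/r})$. The bound now follows from
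(\ref{eq_saving}).
\end{proof}

\subsection{Large degrees}

Here we cannot simply discard the bad parents, since a few of them
might have most of the children. Instead, we divide the children of
each node into groups that lie close together.

\begin{proof}[Proof of the second bound of Lemma~\ref{lemma_rare}]
Build $\Xi_1$ and $\Xi_2$ for the levels $i$ and $i+1$. Put $p=2^{-i}$
and $\ell=2^{\eps i}$, and apply Lemma~\ref{lemma_good} to $\Xi_1$.

For $\sigma\in\Xi_2$, let $u(\sigma)$ be the number of prisms of
$\Xi_1$ inside $\sigma$. Call $\sigma$ \emph{large} if
$pw(\sigma)+u(\sigma)>\ell$. A vertical decomposition of $m$ triangles
in $\sigma$ has $O((1+m)^4)$ prisms, so
$\E[u(\sigma)^2\mid R_{i+1}]=O((1+pw(\sigma))^8)$. We bound the
indicator of being large by $(pw(\sigma)+u(\sigma))/\ell$ and apply
Lemma~\ref{lemma_moments} to $\Xi_2$. This gives
\begin{equation}\label{eq_large}
\E\sum_{\sigma\text{ large}}w(\sigma)^2\bigl(u(\sigma)+\deg\sigma\bigr)
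=O(\Lambda/\ell).
\end{equation}

\emph{Coloring the edges.} The medial graph of a plane graph has a
vertex for each edge, and it joins edges that are consecutive around a
common endpoint. It is planar and has degree at most four. Apply (F4)
to the medial graph of $D_2(a)$, with $s=\ell^6$. Give a separate color
to each remaining component and to each removed vertex. We get a
coloring of the edges of $D_2(a)$ in which each color is used at most
$\ell^6$ times.

Let $\ch_a(\sigma)$ be the number of color changes as we go around
$\sigma$ in $D_2(a)$. Then
$\sum_\sigma\ch_a(\sigma)=O(|D_2(a)|/\ell^3)$. Hence,
\begin{equation}\label{eq_changes}
\E\sum_{\sigma\text{ not large}}w(\sigma)\sum_a\ch_a(\sigma)
=O\Bigl(\frac{\ell}{p}\cdot\frac1{\ell^3}\,
\E\sum_{\sigma\in\Xi_2}w(\sigma)\Bigr)=O(\Lambda/\ell^2).
\end{equation}

Let $\nu$ be an $(i+1)$-node of $(a,b)$. Label each edge of $D(\nu)$ by
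its two colors, in $D_2(a)$ and in $D_2(b)$. Both graphs induce the
same cyclic order on the edges of $D(\nu)$ at $\sigma$, namely their
order along the boundary of the projection of $\sigma$. So the total
number of label changes around the vertices of $D(\nu)$ is at most
\[
c(\nu)=\sum_{\sigma\in\Pi(\nu)}\bigl(\ch_a(\sigma)+\ch_b(\sigma)\bigr).
\]
Since $D(\nu)$ is connected, it has at most $1+c(\nu)$ different
labels. Furthermore,
$\sum_\nu c(\nu)\le2\sum_\sigma w(\sigma)\sum_a\ch_a(\sigma)$, and
$\ch_a(\sigma)\le\deg\sigma$. So (\ref{eq_large}) and
(\ref{eq_changes}) give $\E\sum_\nu c(\nu)=O(\Lambda/\ell)$.

\emph{Grouping the children.} Choose a witness in each $i$-node
$\lambda$. Let $\tau(\lambda)\in\Xi_1$ and $\sigma(\lambda)\in\Xi_2$ be
the prisms that contain its post. If $(a,b)$ is the pair of $\lambda$,
discard $\lambda$ in each of the following cases:
\begin{itemize}
\item $\lambda$ is bad;
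\item $\sigma(\lambda)$ is large;
\item $\sigma(\lambda)$ is not large, and
$\ch_a(\sigma(\lambda))+\ch_b(\sigma(\lambda))>0$.
\end{itemize}
Recall that $\lambda$ is determined by its pair and $\tau(\lambda)$.
Hence, each case discards $O(\Lambda/\ell)$ nodes in expectation. This
follows from Lemma~\ref{lemma_good} in the first case and from
(\ref{eq_large}) in the second. In the third it follows from
(\ref{eq_changes}), since $u(\sigma(\lambda))\le\ell$.

For a remaining child $\lambda$ of $\nu$, all edges of $D(\nu)$ at
$\sigma(\lambda)$ have the same label. Group the remaining children of
$\nu$ by this label. (If $D(\nu)$ is a single vertex, form one group.)
Split each group into $q$-tuples, leaving out fewer than $q$ children.
There are at most $1+c(\nu)$ groups, so
\[
\Exc_i\le\#\{\text{discarded nodes}\}+q\sum_\nu c(\nu)
+q\cdot\#\{\text{tuples}\}.
\]

\emph{Counting the tuples.} Assign a tuple
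$(\lambda_1,\ldots,\lambda_q)$ to $\tau=\tau(\lambda_1)$. Tuples
assigned to the same $\tau$ have distinct pairs.

Fix $\tau$, and let $\sigma\in\Xi_2$ contain it. Let $a$ be one of the
two triangles of a tuple assigned to $\tau$, so that $\ch_a(\sigma)=0$.
Take $\sigma$, together with the endpoints of all edges of $D_2(a)$
that have the same color as the edges at $\sigma$. These are at most
$3\ell^6$ prisms. The ones that are not large contain at most $3\ell^7$
prisms of $\Xi_1$. The districts of $a$ that contain the latter have at
most $3\ell^{11}$ prisms in all. Let the list of $a$ consist of their
obstacles.

By the way we formed the groups, $\tau(\lambda_j)$ is one of the
$3\ell^7$ prisms, for every $j$ and for both triangles of the pair. The
nodes $\lambda_j$ are distinct and not bad. So by
Lemma~\ref{lemma_good}, the corridor between the chosen witnesses of
$\lambda_j$ and $\lambda_l$ is blocked by an obstacle that appears in
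both lists. By Lemma~\ref{lemma_lists}, the number of tuples assigned
to $\tau$ is $O(\ell^{11q^2}w(\tau)^{2-1/r})$. We conclude by
(\ref{eq_saving}).
\end{proof}

\section{Counting the leaves of the forest}\label{sec_leaves}

In this section we prove Lemma~\ref{lemma_leaves}. We first construct
the family $\mathcal I$.

Define partitions $\mathcal Q_0,\mathcal Q_1,\ldots$ of
$\{3,4,\ldots\}$ into intervals, called \emph{blocks}. The blocks of
$\mathcal Q_0$ are the singletons. We form $\mathcal Q_{d+1}$ from left
to right, by letting a block that starts at $u$ be the union of the
next $u$ blocks of $\mathcal Q_d$.

A block of $\mathcal Q_d$ that starts at $u$ is then $[u,f_d(u))$,
where $f_0(u)=u+1$ and $f_{d+1}(u)=f_d^{(u)}(u)$. By induction,
$f_d(u)\ge A_d(u)$ for $d\ge1$. In particular, $f_\alpha(3)\ge n>h$. So
the levels $3,\ldots,h$ all lie in the first block of
$\mathcal Q_\alpha$. The blocks inside it form an ordered tree of depth
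$\alpha$, in which a block containing $x$ has at most $x$ children.

Let $\mathcal J(x)$ be the set of all right siblings, in this tree, of
the blocks that contain $x$. It consists of at most $\alpha x$ disjoint
intervals. Let $\mathcal I$ consist of all strictly increasing tuples
in $[3,h]$ of the form
\[
(x,\ \min J_2-1,\ \ldots,\ \min J_{q-1}-1),\qquad
J_2,\ldots,J_{q-1}\in\mathcal J(x).
\]
At most $(\alpha x)^{q-2}$ of them start with $x$.

\begin{lemma}\label{lemma_stab}
Every set $Y$ of $L$ levels in $[3,h]$ contains elements
$x_0<\cdots<x_{q-1}$ such that some $I\in\mathcal I$ satisfies
$x_{j-1}\le i_j<x_j$ for all $1\le j\le q-1$.
\end{lemma}

\begin{proof}
For $x\in Y$ and $0\le d<\alpha$, consider the block of $\mathcal Q_d$
that contains $x$, and let $e_d(x)$ be the number of its right siblings
that meet $Y$. The vector $(e_0(x),\ldots,e_{\alpha-1}(x))$ determines
$x$, since it tells us which child to take at each step down from the
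root.

There are only $L-1$ vectors of $\alpha$ nonnegative integers with sum
at most $q-2$. So for some $x\in Y$ there are $q-1$ intervals
$J_1<\cdots<J_{q-1}$ in $\mathcal J(x)$ that meet $Y$. Take $x_0=i_1=x$,
take $x_j\in J_j\cap Y$ for $j\ge1$, and take $i_j=\min J_j-1$ for
$j\ge2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma_leaves}]
Restrict the forest to the levels $i_0,\ldots,h$. From each node with
more than $q$ children, detach all but $q$ of them. The resulting
forest has $N_h+\sum_{i\ge i_0}\Exc_i$ roots. Call one of its nodes
\emph{branching} if it has at least two children.

Take a maximal family of node-disjoint downward paths, each of which
starts and ends at a branching node and contains exactly $L$ branching
nodes. Suppose there are $P$ paths. Deleting them removes no
$i_0$-node, and it creates at most $qLP$ new roots. In each remaining
tree, every downward path has fewer than $L$ branching nodes, so the
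tree contains at most $q^L$ nodes at level $i_0$. Therefore,
\[
N_{i_0}\le q^L\Bigl(N_h+\sum_{i\ge i_0}\Exc_i+qLP\Bigr).
\]

It remains to bound $P$. Given one of the paths, apply
Lemma~\ref{lemma_stab} to the levels of its branching nodes. Let
$\nu_j$ be the node of the path at level $i_j$, and let $y_1$ be a
witness in $\nu_1$. For $1\le j\le q-1$, the node of the path at level
$x_j$ has a child off the path; let $y_{j+1}$ be a witness in that
child. Then $y_{j+1}\notin\nu_j$, because $i_j<x_j$. For $j<q-1$ we
also have $y_{j+1}\in\nu_{j+1}$, because $x_j\le i_{j+1}$.

Thus, every path carries an $I$-ladder for some $I\in\mathcal I$ with
$i_1\ge i_0$. Ladders on different paths share no node, so $P$ is at
most the sum of $\Lad(I)$ over these $I$.
\end{proof}

\section{The lower-bound construction}\label{sec_lower}

\begin{proof}[Proof of Theorem~\ref{thm_lower}]
Let $m=\lfloor n/4\rfloor$. Wiernik and Sharir~\cite{WS} constructed
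$m$ segments whose lower envelope has $\Omega(m\alpha(m))$ breakpoints.
We may assume that no three of the segments are concurrent. All but
$2m$ of the breakpoints are intersection points of two segments.

Place the segments in the square $0<x<1$, $1<z<2$, and multiply each of
them by a generic $y$-interval that contains $[0,1]$. We get $m$
rectangles. Get $m$ more by the same construction with $x$ and $y$
exchanged and $z$ negated.

The lower envelope of the upper family has $\Omega(m\alpha(m))$
intersection edges parallel to the $y$-axis. The upper envelope of the
lower family has as many parallel to the $x$-axis. Every edge of the
first kind forms a crossing with every edge of the second kind.

Cut each rectangle into two triangles, shrink the triangles slightly,
and perturb them into general position. The crossings survive, and no
three triangles meet. Every crossing gives a corner of a prism, so
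there are $\Omega(n^2\alpha(n)^2)$ prisms.
\end{proof}

\section{Conclusion and open problems}

The worst-case overhead of the vertical decomposition of $n$ triangles
is now known to lie between $n^2\alpha(n)^2$ and
$n^2\cdot2^{O(\alpha(n)^q)}$. We suspect that the lower bound is the
truth. Our proof loses in two places: the pigeonhole argument of
Lemma~\ref{lemma_lists} makes $q$ large, and Lemma~\ref{lemma_leaves}
allows the forest to branch like a complete tree.

Does Theorem~\ref{thm_main} extend to semi-algebraic surfaces? This
would sharpen the bound of~\cite{AES}. Our argument uses the flatness
of the triangles both in Lemma~\ref{lemma_sp} and in the definition of
corridors.

\appendix

\section{Proof of Lemma~\ref{lemma_moments}}\label{app_moments}

\paragraph{Decomposing one prism.}
Let $\sigma\in\Xi_{j+1}$, and let $S$ be a set of $m$ triangles that
meet $\sigma$. Denote by $K_\sigma(S)$ and $X_\sigma(S)$ the numbers of
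vertices and of crossings of $S$ inside $\sigma$. Each triangle is
clipped to a convex polygon with at most nine sides. The argument for
(\ref{eq_VD_X}) applies, with these sides in the role of triangle
edges. It shows that the vertical decomposition of $S$ in $\sigma$ has
$O(1+m^2\alpha(m)+K_\sigma(S)+X_\sigma(S))$ prisms.

Cut each polygon into at most nine triangles from a generic interior
point. Shrink these triangles slightly, and perturb them into general
position. All crossings inside $\sigma$ survive, and there are at most
$K_\sigma(S)$ vertices. So (\ref{eq_G9}) gives
$X_\sigma(S)=O\bigl(G\cdot(m^2+K_\sigma(S))\bigr)$. Hence, the number
of prisms is
\begin{equation}\label{eq_local}
O\bigl(G\cdot(1+m^2+K_\sigma(S))\bigr).
\end{equation}

\paragraph{One round of sampling.}
Let $p=2^{-i_j}$, and condition on $\Xi_{j+1}$ and, if $j<s$, on
$R_{i_{j+1}}$. The triangles that meet $\sigma$ then belong to
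$R_{i_j}$ independently, with a common probability $x\in[p/2,p]$.

We use the standard argument of~\cite{CS,CF}. A prism $\tau$ that can
arise in $\sigma$ is defined by $d=O(1)$ triangles. It appears exactly
when these are chosen and none of the $w(\tau)$ triangles that meet it
is chosen, which has probability $x^d(1-x)^{w(\tau)}$. Since
$(1-x)e^{x/2}\le1-x/2$, we have
\[
x^d(1-x)^{w(\tau)}e^{xw(\tau)/2}\le2^d(x/2)^d(1-x/2)^{w(\tau)}.
\]
So the expectation of $\sum_\tau e^{xw(\tau)/2}$ is at most a constant
times the expected number of prisms for a sample of rate $x/2$. By
(\ref{eq_local}), the conditional expectation satisfies
\begin{equation}\label{eq_round}
\E\sum_{\tau\in\Xi_j,\ \tau\subseteq\sigma}(1+pw(\tau))^{10}
=O\bigl(G\cdot(1+p^2w(\sigma)^2+p^3K_\sigma(T))\bigr).
\end{equation}

\paragraph{Induction.}
We show that the expectation in the lemma is $O(G^{s-j+1}Mp^2)$. For
$j=s$ this is (\ref{eq_round}) with $\sigma=U$, because $pn\ge1/2$. For
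$j<s$, let $p'=2^{-i_{j+1}}$, and sum (\ref{eq_round}) over
$\sigma\in\Xi_{j+1}$. We have
\[
1+p^2w(\sigma)^2\le(p/p')^2(1+p'w(\sigma))^{10},\qquad
\sum_\sigma K_\sigma(T)\le K,
\]
so the claim for $j$ follows from the claim for $j+1$. Since $s<q$,
this proves the first assertion.

\paragraph{Adjacent prisms.}
In the vertical decomposition of a set of triangles in $U$, two prisms
that share a piece of a wall have their floors, or their ceilings, on
the same triangle or on the same facet of $U$. The prisms resting on
one side of a triangle or facet form a planar subdivision. So the
number of ordered pairs of adjacent prisms is at most a constant times
the number of prisms.

Such a pair $(\tau,\tau')$ is defined by $O(1)$ triangles. It appears
exactly when these are chosen and no triangle that meets $\tau$ or
$\tau'$ is chosen, and there are at least $w(\tau)$ triangles of the
latter kind. The sampling argument above, applied to pairs with
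$\sigma=U$, therefore gives
\[
\E\sum_{\tau\in\Xi_s}\deg\tau\cdot(1+pw(\tau))^{10}=O(GMp^2).
\]
This proves the second assertion.\qed

\end{document}
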